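\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The Liouville property for divergence-free drifts]{The Liouville
property for divergence-free drifts: an integral test for the growth of
the stream function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b=(\partial_2H,-\partial_1H)$ be a divergence-free vector field on the
plane, and let $\kappa$ be a non-decreasing function. Consider the equation
$\Delta u+b\cdot\nabla u=0$ under the growth condition
$|H(x)|\le\kappa(|x|)\log|x|$. Seregin, Silvestre, \v Sver\'ak and Zlato\v s
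proved that bounded solutions are constant if $H\in BMO$, and found a
counterexample with $\kappa(r)=C\log\log r$. We prove that bounded solutions
are constant for all $H$ satisfying the growth condition if and only if
$\int^\infty e^{-\pi\kappa(r)/2}(r\log r)^{-1}dr=\infty$. The same test
governs positive solutions. In particular, the critical growth is
$(2/\pi)\log|x|\,\log\log\log|x|$. In dimension $n\ge3$ we show that the
critical growth is of order $\log\log|x|$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The equation $\Delta u+b\cdot\nabla u=0$, with $\dv b=0$, describes the
steady states of a passive scalar in an incompressible flow. It is said to
have the Liouville property if its bounded entire solutions are constant.
Writing $b$ as the divergence of an antisymmetric matrix, the stream matrix,
puts the equation in divergence form. In the plane this matrix has only one
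free entry, the stream function $H$.

The Liouville property is known under several scale-invariant assumptions.
Bounded stream matrices are covered by the theory of De Giorgi, Nash and
Moser, see \cite{gt, o}, and further critical classes are treated in
\cite{nu}. Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{sssz} proved
it for stream matrices in $BMO$; see \cite{fv} for a related regularity
result. As evidence that scale invariance cannot be relaxed by much, they
constructed in \cite[Theorem 1.3]{sssz} a planar drift without the Liouville
property such that
\[
|H(x)|\;\le\;C\,\log|x|\;\log\log|x|
\]
for large $|x|$. This leaves open the question of how fast the stream
function is actually allowed to grow.

In this article we answer this question in the plane by a necessary and
sufficient integral test. It implies that the bound
\[
|H(x)|\;\le\;c\,\log|x|\;\log\log\log|x|
\]
guarantees the Liouville property if and only if $c\le2/\pi$. In dimension
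$n\ge3$ we determine the critical growth up to a multiplicative constant. It
is much slower, of order $\log\log|x|$. To our knowledge, neither threshold
had been identified before.

The starting point is the energy $\int(1+H^2)|\nabla\eta|^2$ of a cutoff
function $\eta$. This quantity bounds the functional in the Dirichlet
principle for non-reversible dynamics \cite{fp, gl}. Making it small proves
that capacities vanish, and this is the mechanism behind the planar Liouville
theorem for subsolutions in \cite[Theorem 3.2]{sssz}. But with radial cutoffs
it cannot be made small once $H$ has size $(\log|x|)^{\gamma}$,
$\gamma>1/2$. We use the same energy in the regime where it is large. It
controls the oscillation, along circles, of the logarithm of the distance from
$u$ to two barriers which follow the maximum and the minimum of $u$. This
forces the extrema to move at a definite speed, and the total displacement is
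the integral in the test.

\smallskip\noindent{\bf Supercritical drifts.} Drifts which violate the
natural scaling have mostly been studied from the point of view of local
regularity. Harnack inequalities at a fixed scale are proved in
\cite{ikr, ad}, continuity for slightly supercritical drifts in \cite{i}, and
counterexamples to local estimates in \cite{sssz, w, ad}. Several devices used
below are classical. The logarithmic test function is due to Moser \cite{m}.
Sharp planar estimates were obtained from one-dimensional inequalities on
circles by Piccinini and Spagnolo \cite{ps}. The study of limits at infinity of
solutions bounded on one side goes back to Gilbarg and Serrin \cite{gs}.

\section{Notation and results}
\label{sec2}

Let $n\ge2$, and let $D$ be a measurable, locally bounded function on $\R^n$
with values in the antisymmetric $n\times n$ matrices. Denote by $\|D(x)\|$ the
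operator norm, by $B_R$ the open ball of radius $R$ centered at the origin, and
set
\begin{equation}
\label{01}
Lu\;=\;\dv\big((I+D)\nabla u\big)\;.
\end{equation}
If $D$ is smooth, then $L=\Delta+b\cdot\nabla$, where
$b_j=\sum_i\partial_iD_{ij}$ is divergence free. Every smooth divergence-free
field on $\R^n$ has this form.

\smallskip\noindent{\bf Solutions.} A solution in an open set $\Omega$ is a
function $u\in W^{1,2}_{\rm loc}(\Omega)$ such that
$\int(I+D)\nabla u\cdot\nabla\Psi\,dx=0$ for all $\Psi\in W^{1,2}(\Omega)$ with
compact support in $\Omega$. We use two standard facts, neither of which
requires symmetric coefficients \cite[Theorems 8.22 and 8.1]{gt}. Solutions are
continuous. Moreover, if the closure of a bounded open set $G$ is contained in
$\Omega$, the maximum and the minimum of a solution over $\overline G$ are
attained on $\partial G$.

\smallskip\noindent{\bf The stream function.} For $n=2$ write
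$D_{21}=-D_{12}=H$. We work in the coordinates
\[
x=e^{s}(\cos\theta,\sin\theta)\;,\qquad \tau=\log s=\log\log|x|\;,
\]
and subscripts $s$, $\theta$ stand for partial derivatives. The map
$(s,\theta)\mapsto x$ is conformal and preserves orientation, so that the
equation reads
\begin{equation}
\label{02}
\iint\big\{(u_s-Hu_\theta)\Psi_s+(u_\theta+Hu_s)\Psi_\theta\big\}\,
ds\,d\theta\;=\;0\;.
\end{equation}
If $H$ is smooth, the operator $\cL=|x|^2L$ is given by
\begin{equation}
\label{03}
\cL\psi\;=\;\psi_{ss}+\psi_{\theta\theta}+H_\theta\psi_s-H_s\psi_\theta\;.
\end{equation}
Let $\bar H(r)$ be the mean of $H$ over the circle of radius $r$, and let
$\sigma_H(r)$ be its standard deviation:
\[
\sigma_H(r)^2\;=\;\frac1{2\pi}\int_0^{2\pi}
\big\{H(r\cos\theta,r\sin\theta)-\bar H(r)\big\}^2\,d\theta\;.
\]
Both are defined for almost every $r$, and
$\sigma_H(r)\le\sup_{|x|=r}|H(x)|$.

\smallskip\noindent{\bf The integral test.} Throughout the article,
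$\kappa:[1,\infty)\to[0,\infty)$ is a non-decreasing function. We consider the
stream functions such that
\begin{equation}
\label{04}
\sigma_H(r)\;\le\;\kappa(r)\,\log r\qquad\text{for almost every large $r$}\;.
\end{equation}
Let $\hat\kappa(\tau)=\kappa(\exp e^\tau)$ and
\begin{equation}
\label{05}
J(\kappa)\;:=\;\int_e^\infty e^{-\pi\kappa(r)/2}\,\frac{dr}{r\log r}
\;=\;\int_0^\infty e^{-\pi\hat\kappa(\tau)/2}\,d\tau\;.
\end{equation}

\begin{theorem}
\label{mt1}
Let $n=2$. The following statements are equivalent.
\begin{enumerate}
\item[({\bf L0})] $J(\kappa)=\infty$.

\item[({\bf L1})] For every $H$ satisfying \eqref{04}, every solution in the
exterior of a disc which is bounded below has a limit in $(-\infty,+\infty]$
as $|x|\to\infty$.

\item[({\bf L2})] For every $H$ satisfying \eqref{04}, every solution in
$\R^2$ which is bounded below is constant.

\item[({\bf L3})] Let $H$ be any smooth function such that
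$|H(x)|\le\kappa(|x|)\log|x|$ for large $|x|$, and whose derivatives of all
positive orders vanish at infinity. Then every bounded solution in $\R^2$ is
constant.
\end{enumerate}
\end{theorem}

An entire solution lies, in $B_R$, between its minimum and its maximum on
$\partial B_R$. Hence ({\bf L1}) implies ({\bf L2}), which in turn implies
({\bf L3}). The two remaining implications are Propositions \ref{s2} and
\ref{s5}.

If $\kappa(r)=c\log\log\log r$ for large $r$, the last integrand in \eqref{05}
is $\tau^{-\pi c/2}$. The Liouville property is thus guaranteed exactly for
$c\le2/\pi$, as announced. The test also settles the lower order terms. For
instance, if $\log_k$ is the $k$-fold logarithm and
$\kappa=(2/\pi)(\log_3+\,c\log_4)$ near infinity, then $J(\kappa)=\infty$ if
and only if $c\le1$.

Condition \eqref{04} puts no restriction on the circular means $\bar H$, nor
on the derivatives of $H$. Note also that \eqref{02} is preserved by the
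substitution $(s,H)\to(-s,-H)$. The same test therefore decides whether bounded
solutions in a punctured disc have a limit at the center, under the assumption
$\sigma_H(r)\le\kappa(1/r)\log(1/r)$ for small $r$.

The constant $\pi/2$ has a heuristic explanation, which plays no role in the
proofs. Suppose that $H$ is close to $\pm\kappa s$ on the four quadrants, with
alternating signs. The flow then has two thin outgoing jets, of flux about
$2\kappa s$. Each is fed from both sides by an angular drift of size $\kappa$,
which acts over an angle $\pi/2$. A diffusing particle carried by a jet crosses
this angle at a rate of order $e^{-\pi\kappa/2}/s$ per unit of $s$. If
$J(\kappa)<\infty$, it may remain in its jet forever. In this respect
\eqref{05} resembles Petrovsky's test \cite{p} for the law of the iterated
logarithm.

\smallskip\noindent{\bf Higher dimensions.} For $n\ge3$, a stream matrix of
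size $\kappa$ already produces an angular drift of size $\kappa$, and the
threshold changes.

\begin{theorem}
\label{mt2}
Let $n\ge3$. There is a finite constant $C_n$, depending only on $n$, for which
the following holds.
\begin{enumerate}
\item[({\bf A})] Assume that $\int_1^\infty e^{-C_n\kappa(r)}dr/r=\infty$ and
that $\|D(x)\|\le\kappa(|x|)$ for large $|x|$. Then every solution in $\R^n$
which is bounded below is constant.

\item[({\bf B})] Assume that $\int_1^\infty e^{-\kappa(r)/4}dr/r<\infty$. Then
there is a smooth $D$, with $\|D(x)\|\le\kappa(|x|)$ for $|x|\ge1$, which admits
a bounded non-constant solution in $\R^n$.
\end{enumerate}
\end{theorem}

Thus the bound $\|D(x)\|\le c\log\log|x|$ guarantees the Liouville property if
$c\le1/C_n$, and does not if $c>4$. Part ({\bf A}) is a short consequence of the
known size of the Harnack constant; the point is that ({\bf B}) matches it. We
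do not determine the critical value of $c$ for $n\ge3$.

\section{An energy estimate}
\label{sec3}

In this section $n=2$, $\tau_0\ge0$, and $u$ is a solution in the region
$\{\tau>\tau_0\}$. Denote by $m(\tau)$ and $M(\tau)$ the minimum and the maximum
of $u$ on the circle $\{\log\log|x|=\tau\}$. These functions are continuous. Let
\[
\Gamma\;=\;\big\{(\tau,v):\tau>\tau_0\,,\ m(\tau)\le v\le M(\tau)\big\}\;.
\]

\begin{lemma}
\label{s1}
Let $F(\tau,v)$ be of class $C^1$ in a neighborhood of $\Gamma$, and let $V$ be
a continuous function on $\Gamma$ such that
\begin{equation}
\label{06}
|F|\le V\;,\qquad \partial_vF\ge V^2\;,\qquad 6\,|\partial_\tau F|\le V\;.
\end{equation}
Set $\omega=V-6|\partial_\tau F|$ and
$I(\tau)=\int_{m(\tau)}^{M(\tau)}\omega(\tau,v)\,dv$. Then, for every
$0<\epsilon\le1/2$ and every Lipschitz function $\chi$ with compact support in
$(\tau_0,\infty)$,
\begin{equation}
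\label{07}
(1-\epsilon)\int\chi^2I^2\,d\tau\;\le\;\pi^2\int
\Big\{\chi^2+\frac4\epsilon\,(\chi')^2\Big\}\,
\frac{1+\sigma_H(e^s)^2}{s^2}\;d\tau\;,
\end{equation}
where $s=e^\tau$.
\end{lemma}

\begin{proof}
In the double integrals below, functions of $(\tau,v)$ are evaluated at
$v=u(s,\theta)$, and $|\nabla u|^2=u_s^2+u_\theta^2$. The function
$\Psi=s^{-1}\chi(\tau)^2F(\tau,u)$ belongs to $W^{1,2}$ and has compact support.
Its derivatives are
\[
\Psi_\theta=s^{-1}\chi^2\,\partial_vF\,u_\theta\;,\qquad
\Psi_s=s^{-1}\chi^2\,\partial_vF\,u_s-s^{-2}\,Y\;,
\]
where
\[
Y(\tau,v)\;=\;\chi^2\,(F-\partial_\tau F)-2\chi\chi'F\;.
\]
Insert $\Psi$ in \eqref{02}. The terms containing $H\,\partial_vF$ cancel. Since
$ds=s\,d\tau$, we obtain
\begin{equation}
\label{08}
\iint\chi^2\,\partial_vF\,|\nabla u|^2\,d\tau\,d\theta\;=\;
\iint Y\,\frac{u_s-Hu_\theta}{s}\,d\tau\,d\theta\;.
\end{equation}

For almost every $\tau$, the function $\theta\mapsto u$ is periodic and
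absolutely continuous. Then $Y(\tau,u)u_\theta$ is the derivative of a periodic
function and has integral zero. We may therefore replace $H$ by $H-\bar H$ in
\eqref{08}. (This is a continuous form of the subtraction of the average over a
cycle which yields the sector condition in \cite[Lemma 3.1]{l}.) Let
\[
\rho\;=\;s^{-1}\big\{1+(H-\bar H)^2\big\}^{1/2}\;,\qquad
E\;=\;|\partial_\tau F|\;.
\]
By the Cauchy--Schwarz inequality, the right hand side of \eqref{08} is at most
$\iint|Y|\,\rho\,|\nabla u|$. As $|Y|\le\chi^2(V+E)+2|\chi\chi'|V$,
\[
2\,|Y|\,\rho\,|\nabla u|\;\le\;
\chi^2\big\{(V+E)^2+\epsilon V^2\big\}|\nabla u|^2
+\Big\{\chi^2+\frac4\epsilon(\chi')^2\Big\}\rho^2\;.
\]
On the other hand, by \eqref{06} and since $\epsilon\le1/2$,
\begin{align*}
2\,\partial_vF-(V+E)^2-\epsilon V^2\;&\ge\;(1-\epsilon)V^2-3VE\\
&\ge\;(1-\epsilon)\,V\,(V-6E)\;\ge\;(1-\epsilon)\,\omega^2\;.
\end{align*}
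All integrals are finite, and we conclude from \eqref{08} that
\begin{equation}
\label{09}
(1-\epsilon)\iint\chi^2\,\omega^2\,|\nabla u|^2\,d\tau\,d\theta\;\le\;
\iint\Big\{\chi^2+\frac4\epsilon(\chi')^2\Big\}\rho^2\,d\tau\,d\theta\;.
\end{equation}

A point of minimum and a point of maximum of $u$ divide each circle into two
arcs, and $u$ runs from $m(\tau)$ to $M(\tau)$ on each of them. Since
$\omega\ge0$, for almost every $\tau$,
\[
\int_0^{2\pi}\omega^2u_\theta^2\,d\theta\;\ge\;\frac1{2\pi}
\Big(\int_0^{2\pi}\omega\,|u_\theta|\,d\theta\Big)^2\;\ge\;
\frac{2}{\pi}\,I(\tau)^2\;.
\]
Finally, $\int_0^{2\pi}\rho^2d\theta=2\pi s^{-2}\{1+\sigma_H(e^s)^2\}$. These two
relations turn \eqref{09} into \eqref{07}.
\end{proof}

\section{Sufficiency}
\label{sec4}

In this section we show that ({\bf L0}) implies ({\bf L1}).

\begin{proposition}
\label{s2}
Assume \eqref{04}. Let $u$ be a solution in the exterior of a disc which is
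bounded below and has no limit in $(-\infty,+\infty]$ at infinity. Then
$J(\kappa)<\infty$.
\end{proposition}

We place one barrier below $m$ and one above $M$, and let each move at a speed
proportional to its gap. The gaps are then integrable in $\tau$. The function
$F$ of Lemma \ref{s1} will have poles at the barriers, so that \eqref{07}
prevents the gaps from being small. The upper barrier is built from $1/M$,
because $M$ may be unbounded.

\begin{proof}[Proof of Proposition \ref{s2}]
Adding a constant, we may assume that $u\ge1$. The maximum principle on annuli
gives $M(\tau_2)\le\max\{M(\tau_1),M(\tau_3)\}$ for $\tau_1<\tau_2<\tau_3$.
Hence, if $M(\tau_1)<M(\tau_2)$ for some $\tau_1<\tau_2$, then $M$ is
non-decreasing on $[\tau_2,\infty)$. Otherwise $M$ is non-increasing. The same
argument applies to $-m$. Thus $m$ and $M$ are eventually monotone, and have
limits $1\le m_\infty\le M_\infty\le\infty$.

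By assumption, $m_\infty<M_\infty$. There exist, therefore, $\tau_0\ge0$ and
$\gamma>0$ such that on $[\tau_0,\infty)$ the functions $m$ and $1/M$ are
positive, bounded and monotone, inequality \eqref{04} holds almost everywhere,
and
\begin{equation}
\label{10}
1-m/M\;\ge\;\gamma\;.
\end{equation}
Increasing $\tau_0$, we may also assume that each of $m$, $1/M$ is either
constant on $[\tau_0,\infty)$ or not eventually constant.

\smallskip\noindent{\bf Step 1. The barriers.} Let $\lambda=1/18$, and let $f$ be
one of the functions $m$, $1/M$. We claim that there is a $C^1$ function $y$ on
$[\tau_0,\infty)$ such that
\begin{equation}
\label{11}
0<y<f\;,\qquad |y'|=\lambda\,(f-y)\;,\qquad
\int_{\tau_0}^\infty(f-y)\,d\tau<\infty\;.
\end{equation}
If $f$ is non-decreasing, take
\[
y(\tau)\;=\;\tfrac12f(\tau_0)\,e^{-\lambda(\tau-\tau_0)}
+\lambda\int_{\tau_0}^\tau e^{-\lambda(\tau-t)}f(t)\,dt\;,
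\]
so that $y'=\lambda(f-y)$. Otherwise $f$ is non-increasing and not eventually
constant, and we take
\[
y(\tau)\;=\;\lambda\int_\tau^\infty e^{-\lambda(t-\tau)}f(t)\,dt\;,
\]
so that $y'=-\lambda(f-y)$. In both cases $y(\tau)$ is an average of positive
numbers not exceeding $f(\tau)$, and the numbers strictly below $f(\tau)$ have
positive weight. Hence $0<y<f$. The function $y$ is monotone and bounded, so that
$|y'|$ is integrable. This proves \eqref{11}.

Denote by $p$ and $q$ the functions obtained in this way from $m$ and $1/M$,
respectively, and let
\[
\delta_1=m-p\;,\qquad\delta_2=1/M-q\;,\qquad\delta=\delta_1+\delta_2\;.
\]
Then $0<p<m<M<1/q$, and
\begin{equation}
\label{12}
\int_{\tau_0}^\infty\delta(\tau)\,d\tau\;<\;\infty\;.
\end{equation}

\smallskip\noindent{\bf Step 2. The test function.} For $\tau>\tau_0$ and
$p(\tau)<v<1/q(\tau)$, define
\[
\alpha=\frac1{v-p}\;,\qquad\beta=\frac q{1-qv}=\frac1{q^{-1}-v}\;,\qquad
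F=\beta-\alpha\;,\qquad V=\max\{\alpha,\beta\}\;.
\]
Both $\alpha$ and $\beta$ are positive, so $|F|\le V$, and
$\partial_vF=\alpha^2+\beta^2\ge V^2$. By \eqref{11},
\begin{equation}
\label{13}
|\partial_\tau\alpha|=\frac{\lambda\,\delta_1}{(v-p)^2}\;,\qquad
|\partial_\tau\beta|=\frac{\lambda\,\delta_2}{(1-qv)^2}\;.
\end{equation}
On $\Gamma$ we have $\delta_1\le v-p$ and $\delta_2\le(1-qv)/v$. Therefore
$|\partial_\tau\alpha|\le\lambda\alpha$ and, since $p>0$,
\[
|\partial_\tau\beta|\;\le\;\frac{\lambda}{v\,(1-qv)}
\;=\;\lambda\Big(\frac1v+\beta\Big)\;\le\;\lambda\,(\alpha+\beta)\;.
\]
Thus $|\partial_\tau F|\le3\lambda V=V/6$, and \eqref{06} holds.

We claim that the function $I$ of Lemma \ref{s1} satisfies
\begin{equation}
\label{14}
I(\tau)\;\ge\;2\log\frac\gamma{\delta(\tau)}\;-\;3\;.
\end{equation}
Write $V=\alpha+\beta-\min\{\alpha,\beta\}$. By \eqref{10}, $M-p\ge\gamma M$ and
$1-qm\ge\gamma$. As $1-qM=M\delta_2$,
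\[
\int_m^M(\alpha+\beta)\,dv\;=\;\log\frac{(M-p)(1-qm)}{\delta_1\,M\,\delta_2}
\;\ge\;\log\frac{\gamma^2}{\delta_1\delta_2}\;\ge\;2\log\frac\gamma\delta\;.
\]
Next, $\alpha^{-1}+\beta^{-1}=q^{-1}-p\ge M-m$. Hence
$\min\{\alpha,\beta\}\le2/(M-m)$, and the integral of this minimum over $[m,M]$
is at most $2$. Finally, by \eqref{13},
\[
\int_m^M|\partial_\tau F|\,dv\;\le\;
\int_m^\infty\frac{\lambda\,\delta_1}{(v-p)^2}\,dv
+\int_0^M\frac{\lambda\,\delta_2}{(1-qv)^2}\,dv\;=\;2\lambda\;.
\]
Since $12\lambda<1$, these three bounds give \eqref{14}.

\smallskip\noindent{\bf Step 3. Summing over scales.} Fix
$T>\max\{\tau_0,4\pi\}$ and let $k=\hat\kappa(2T)+1$. We apply Lemma \ref{s1}
with $\epsilon=2\pi/T$ and
\[
\chi(\tau)\;=\;\sin\big(\pi(\tau-T)/T\big)\;\mathbf 1\{T\le\tau\le2T\}\;.
\]
For this choice, $\int\chi^2=T/2$ and $(4/\epsilon)\int(\chi')^2=\epsilon\,T/2$.
Let $\nu$ be the probability measure $(2/T)\chi^2d\tau$. By \eqref{04},
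$s^{-2}\{1+\sigma_H(e^s)^2\}\le k^2$ for almost every $\tau\in[T,2T]$. Inequality
\eqref{07} becomes
\[
\int I^2\,d\nu\;\le\;\pi^2k^2\,\frac{1+\epsilon}{1-\epsilon}
\;\le\;\pi^2k^2\,(1+2\epsilon)^2\;.
\]

Suppose first that $k\le T$. Then
$\int I\,d\nu\le\pi k(1+4\pi/T)\le\pi k+4\pi^2$. By Jensen's inequality and
\eqref{14},
\[
\frac2T\int_T^{2T}\delta\,d\tau\;\ge\;\int\delta\,d\nu\;\ge\;
\exp\Big\{\int\log\delta\,d\nu\Big\}\;\ge\;c\,e^{-\pi\hat\kappa(2T)/2}\;,
\]
where $c>0$ depends only on $\gamma$. If $k>T$, then $\hat\kappa(2T)\ge T-1$. In
either case, since $\hat\kappa$ is non-decreasing,
\[
\int_{2T}^{4T}e^{-\pi\hat\kappa/2}\,d\tau\;\le\;2T\,e^{-\pi\hat\kappa(2T)/2}
\;\le\;\frac4c\int_T^{2T}\delta\,d\tau\;+\;2T\,e^{-\pi(T-1)/2}\;.
\]
Sum over $T=2^j$ for all large $j$. The right hand side is summable by
\eqref{12}, and so $J(\kappa)<\infty$.
\end{proof}

\section{Necessity}
\label{sec5}

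We now construct the planar counterexample. The first two lemmas will be used
again in higher dimensions.

\begin{lemma}
\label{s3}
Let $n\ge2$, and let $D$ be smooth with $D(-x)=D(x)$. Let $U$ be an open subset
of $\{x_1>0\}$. Suppose that $\psi\in C^2(U)\cap C(\overline U)$ satisfies
\[
\psi\ge0\ \text{ and }\ L\psi\le0\ \text{ in $U$}\;,\qquad
\psi\ge1\ \text{ on $\partial U$}\;,\qquad\inf_U\psi=0\;.
\]
Then there is a smooth, bounded, non-constant solution in $\R^n$.
\end{lemma}

\begin{proof}
Let $\phi=(1-\psi)_+$ on $U$ and $\phi=0$ elsewhere. This function is continuous
and takes values in $[0,1]$. Let $u_R$ be the classical solution of $Lu_R=0$ in
$B_R$ with boundary values $\phi$. Then $0\le u_R\le1$.

On the boundary of $U\cap B_R$ we have $u_R(x)\ge1-\psi(x)$ and
$u_R(-x)\le\psi(x)$. Indeed, on $\partial U$ this holds because $\psi\ge1$, and on
$U\cap\partial B_R$ because $\phi(x)\ge1-\psi(x)$ and $\phi(-x)=0$. As $D$ is
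even, $x\mapsto u_R(-x)$ is also a solution. By the maximum principle, both
inequalities hold in $U\cap B_R$.

By interior estimates, a sequence $u_{R_j}$, $R_j\to\infty$, converges locally
with all derivatives to a solution $u:\R^n\to[0,1]$. It satisfies
$u(x)-u(-x)\ge1-2\psi(x)$ on $U$, and is therefore not constant.
\end{proof}

\begin{lemma}
\label{s4}
Let $\mu>0$, and let $k:[0,\infty)\to[0,\infty)$ be non-decreasing with
$\int_0^\infty e^{-\mu k}<\infty$. There is a smooth function $A$ on $[0,\infty)$,
whose derivatives of all positive orders are bounded, such that
\[
A\le k-1\;,\qquad0\le A'\le1/\mu\;,\qquad\lim_{t\to\infty}A(t)=\infty\;,\qquad
\int_0^\infty e^{-\mu A}<\infty\;.
\]
\end{lemma}

\begin{proof}
Let $f=e^{-\mu k}$, extended by $f(0)$ to the negative half-line, and let
$P=f*\sech$. The function $P$ is smooth and non-increasing, and
$P(t)\ge f(t)\int_0^\infty\sech\ge f(t)$. We have $|\sech^{(j)}|\le C_j\sech$ with
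$C_1=1$, so that $|P^{(j)}|\le C_jP$. Moreover,
\[
\int_0^\infty P\;\le\;\int_\R\sech(t)\Big\{|t|+\int_0^\infty f\Big\}\,dt
\;<\;\infty\;.
\]
In particular, $P$ vanishes at infinity. Take $A=-1-\mu^{-1}\log P$.
\end{proof}

\begin{proposition}
\label{s5}
If $J(\kappa)<\infty$, then {\rm({\bf L3})} fails.
\end{proposition}

As in the example of \cite[Theorem 1.3]{sssz}, the stream function has
alternating signs on the four quadrants. To reach the exact threshold we confine
its changes of sign to angles of order $1/\kappa$. This costs only a constant
factor in $e^{-\pi\kappa/2}$.

\begin{proof}[Proof of Proposition \ref{s5}]
Let $A$ be given by Lemma \ref{s4} with $k=\hat\kappa$ and $\mu=\pi/2$. For
$s\ge1$, set
\[
a(s)=A(\log s)\;,\qquad g(s)=e^{3-\pi a(s)/2}\;.
\]
Then $a+1\le\kappa(e^s)$, $a(s)\to\infty$, and
\begin{equation}
\label{15}
0\le a'\le\frac2{\pi s}\;,\qquad|a''|\le\frac C{s^2}\;,\qquad
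g\ge\frac{g(1)}s\;,\qquad\int_1^\infty g(s)\,\frac{ds}s<\infty\;.
\end{equation}
Fix $s_0\ge2$ such that $a(s_0-1)\ge1$. We shall increase $s_0$ below. The
constants $C$ in this proof do not depend on it.

\smallskip\noindent{\bf Step 1. The stream function.} Fix a smooth, odd,
non-decreasing function $h$ with $h'(0)>0$ and $h=1$ on $[1,\infty)$. There is
$c_0>0$ such that
\begin{equation}
\label{16}
h'+h^2\;\ge\;c_0\qquad\text{on $\R$}\;.
\end{equation}
Fix also a smooth function $\zeta:\R\to[0,1]$, equal to $0$ on $(-\infty,1/2]$ and
to $1$ on $[1,\infty)$. For $s\ge s_0-1$ and $|\theta|\le\pi/2$, let
\[
H\;=\;s\,(a+1)\;h(a\theta)\;\zeta\big(a\,[\pi/2-|\theta|]\big)\;\zeta(s-s_0+1)\;.
\]
Extend $H$ with period $\pi$ in $\theta$, and by zero to the remaining disc. The
first factor $\zeta$ equals $1$ near $\theta=0$ and vanishes near
$\theta=\pm\pi/2$. Thus $H$ is smooth on $\R^2$ and $H(-x)=H(x)$. Furthermore,
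$|H(x)|\le\kappa(|x|)\log|x|$ for $|x|\ge1$.

Each derivative of $H$ in $(s,\theta)$ is bounded by a power of $s$. A derivative
of order $j\ge1$ in $x$ is therefore bounded by $|x|^{-j}$ times a power of
$\log|x|$, and vanishes at infinity. So $H$ belongs to the class described in
({\bf L3}).

Let $U=\{s>s_0\,,\ |\theta|<\pi/2-1/a(s)\}$. From now on $h$ and $h'$ are
evaluated at $a\theta$. In $U$ we have $H=s(a+1)h$. Since $a'$, $h'$ and $\theta h$
are non-negative,
\begin{equation}
\label{17}
H_\theta\;=\;s\,a\,(a+1)\,h'\;\ge\;0\;,\qquad h\,H_s\;\ge\;(a+1)\,h^2\qquad
\text{in $U$}\;.
\end{equation}

\smallskip\noindent{\bf Step 2. A supersolution.} Let $Q$ be the primitive of the
function $h$ which vanishes at $0$, so that $\max\{0,|y|-1\}\le Q(y)\le|y|$.
Define
\[
\Phi=g(s)\,e^{Q(a\theta)}\;,\qquad G=6\int_s^\infty g(t)\,\frac{dt}t\;,\qquad
\psi=\Phi+G+\frac{s_0}s\;.
\]
Note that $\Phi\ge g$ everywhere, and that $\Phi\le3g$ where $h'\ne0$. We apply the
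operator \eqref{03} to the three terms of $\psi$ in $U$.

We have $\Phi_\theta=a\,h\,\Phi$ and $\Phi_{\theta\theta}=a^2(h'+h^2)\Phi$. In the
radial direction,
\[
(\log\Phi)_s=a'\,(\theta h-\pi/2)\;,\qquad
(\log\Phi)_{ss}=a''\,(\theta h-\pi/2)+(a')^2\,\theta^2h'\;.
\]
Hence $\Phi_s\le0$ and, by \eqref{15}, $\Phi_{ss}\le Cs^{-2}\Phi$. It follows from
\eqref{17} that
\[
\cL\Phi\;\le\;\big\{Cs^{-2}+a^2(h'+h^2)-a(a+1)h^2\big\}\Phi
\;=\;\big\{Cs^{-2}+a^2h'-a\,h^2\big\}\Phi\;.
\]
Next, $G'=-6g/s$ and $G''=6gs^{-2}(1+\pi sa'/2)\le12s^{-2}\Phi$. By \eqref{17},
\[
\cL G\;=\;G''-6\,a\,(a+1)\,h'\,g\;\le\;\big\{12s^{-2}-2a^2h'\big\}\Phi\;.
\]
Finally, since $H_\theta\ge0$ and $\Phi\ge g(1)/s$,
\[
\cL(s_0/s)\;\le\;2s_0\,s^{-3}\;\le\;2s^{-2}\;\le\;Cs^{-1}\Phi\;.
\]
Adding these inequalities, and using $a\ge1$ and \eqref{16}, we get
\[
\cL\psi\;\le\;\big\{Cs^{-1}-a^2h'-a\,h^2\big\}\Phi\;\le\;
\big\{Cs^{-1}-c_0\big\}\Phi\;.
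\]
For $s_0$ large, $L\psi\le0$ in $U$.

\smallskip\noindent{\bf Step 3. Boundary values.} If $s=s_0$, then $\psi\ge1$. If
$|\theta|=\pi/2-1/a$, then $Q(a\theta)\ge\pi a/2-2$, and $\psi\ge\Phi\ge e$. On the
ray $\theta=0$, the function $\psi=g+G+s_0/s$ tends to $0$. The assumptions of
Lemma \ref{s3} are fulfilled, and there is a bounded non-constant solution.
\end{proof}

This completes the proof of Theorem \ref{mt1}.

\section{Proof of Theorem \ref{mt2}}
\label{sec6}

In this section $n\ge3$. Part ({\bf A}) rests on the following form of Moser's
Harnack inequality; see \cite[Theorem 8.20 and the remark after it]{gt}. Since the
dependence on $k$ matters here, we recall how it arises in the argument of
\cite{m}.

\begin{lemma}
\label{s6}
There is a constant $C_n$, depending only on $n$, such that if $\|D\|\le k$ in
$B_{4R}$ and $u\ge0$ is a solution in $B_{4R}$, then
$\sup_{B_R}u\le e^{C_n(1+k)}\inf_{B_R}u$.
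\end{lemma}

\begin{proof}
We may assume that $R=1$ and, adding a constant which is later sent to zero, that
$\inf u>0$. Let $\Lambda=1+k$. The constants $c$, $C$ depend only on $n$. For
$p\ne1$ and a cutoff $\eta$ supported in $B_4$, the test function $\eta^2u^{p-1}$
gives
\begin{equation}
\label{18}
\int\eta^2\,u^p\,|\nabla\log u|^2\;\le\;\frac{4\Lambda^2}{(p-1)^2}
\int u^p\,|\nabla\eta|^2\;.
\end{equation}
For $p=0$, this bounds the gradient of $\Lambda^{-1}\log u$ on balls independently
of $k$. By the John--Nirenberg inequality \cite[Theorem 7.21]{gt},
\[
\int_{B_2}u^{p}\int_{B_2}u^{-p}\;\le\;C\qquad\text{for $0<p\le c/\Lambda$}\;.
\]

Let $\mu=n/(n-2)$, and choose $p_0\in[c/(\mu\Lambda),c/\Lambda]$ of the form
$\mu^{N+1/2}$, $N\in\mathbb Z$. The exponents $p=\pm\mu^jp_0$, $j\ge0$, then stay at
a distance from $1$ which is bounded below in terms of $n$. For these exponents
\eqref{18} yields
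\[
\int\eta^2\,|\nabla u^{p/2}|^2\;\le\;C\mu^{2j}\int u^p\,|\nabla\eta|^2\;.
\]
Let $w=u^{\pm p_0}$ and $r_j=1+2^{-j}$. By Sobolev's inequality,
\[
\|w\|_{L^{\mu^{j+1}}(B_{r_{j+1}})}\;\le\;\big(C\,4^j\mu^{2j}\big)^{\mu^{-j}}\,
\|w\|_{L^{\mu^j}(B_{r_j})}\;.
\]
Iterating, $\sup_{B_1}w\le C\int_{B_2}w$. Multiplying the estimates for the two
signs gives $(\sup_{B_1}u/\inf_{B_1}u)^{p_0}\le C$, which is the assertion.
\end{proof}

\smallskip\noindent{\bf Proof of (A).} Adding a constant to $\kappa$ does not affect
the divergence of the integral. As $D$ is locally bounded, we may thus assume that
$\|D\|\le\kappa(R)$ in $B_R$ for all $R\ge1$. Let $u$ be an entire solution which is
bounded below, and let $m_j$ be its infimum over $B_{4^j}$. Lemma \ref{s6}, applied
to $u-m_{j+1}$, shows that for $j\ge i\ge0$
\[
e^{-C_n\{1+\kappa(4^{j+1})\}}\,\osc_{B_{4^i}}u\;\le\;m_j-m_{j+1}\;.
\]
The right hand side is summable in $j$. Since $\kappa$ is non-decreasing, the
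assumption implies that $\sum_je^{-C_n\kappa(4^j)}=\infty$. Hence $u$ has zero
oscillation on every ball. \qed

\smallskip\noindent{\bf Proof of (B).} Let $a=a(s)$ be the function given by Lemma
\ref{s4} for $k(s)=\kappa(e^s)$ and $\mu=1/4$. Then $0\le a'\le4$, $a''$ is bounded,
and $g=e^{-a/4}$ is integrable on $[0,\infty)$. Write
\[
r=|x|\;,\qquad s=\log r\;,\qquad y=x_1/r\;,\qquad x'=(x_2,\dots,x_n)\;.
\]
Fix $s_0\ge1$ such that $a(s_0-1)\ge2$, and let $\zeta$ be the cutoff of Section
\ref{sec5}. Set $f(r)=2a(s)\,\zeta(s-s_0+1)/r^2$ for $s\ge s_0-1$, and $f=0$
otherwise. Define
\[
D_{j1}\;=\;-D_{1j}\;=\;f(r)\,x_1\,x_j\;,\qquad2\le j\le n\;,
\]
all other entries being zero. The matrix $D$ is smooth and even, and
$\|D(x)\|=f\,|x_1|\,|x'|\le r^2f/2\le\kappa(r)$ for $r\ge1$. The drift is
\[
b_1=x_1\Big\{(n-1)f+\frac{|x'|^2}r\,f'\Big\}\;,\qquad
b_j=-x_j\Big\{f+\frac{x_1^2}r\,f'\Big\}\;,\quad j\ge2\;.
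\]
For $s>s_0$ it follows that
\[
r^2\,b\cdot\nabla s=2a\,(ny^2-1)\;,\qquad
r^2\,b\cdot\nabla y=2y\,(1-y^2)\,\{(n-2)a+a'\}\;.
\]
Therefore, on functions of $(s,y)$, the operator $\cL=r^2L$ acts as
\begin{equation}
\label{19}
\begin{split}
\cL\;=\;&\;\partial_s^2+\big\{n-2+2a(ny^2-1)\big\}\,\partial_s
+(1-y^2)\,\partial_y^2\\
&+y\,\big\{2(1-y^2)[(n-2)a+a']-(n-1)\big\}\,\partial_y\;.
\end{split}
\end{equation}

Let $U=\{s>s_0\,,\ y>3/4\}$. In $U$ the coefficient of $\partial_s$ in \eqref{19} is
at least $a$. Let $z=a(1-y)\ge0$ and, for a constant $B>0$,
\[
\Phi=e^{a(3/4-y)}=g\,e^{z}\;,\qquad G=B\int_s^\infty g(t)\,dt\;,\qquad
\psi=\Phi+G\;.
\]
We have $\Phi_s\le0$ in $U$. Since $a'$ and $a''$ are bounded and $a\to\infty$, we
may increase $s_0$ so that $\Phi_{ss}\le a\Phi$ in $U$. Using
$\partial_y\Phi=-a\Phi$, $n\ge3$ and $3/4<y\le1$, we obtain
\[
\cL\Phi\;\le\;\Big\{a-\frac{a^2}2(1-y^2)+(n-1)a\Big\}\Phi
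\;\le\;a\,g\,e^z\Big(n-\frac z2\Big)\;\le\;n\,e^{2n}\,a\,g\;.
\]
On the other hand, $G'=-Bg$ and $G''=Ba'g/4\le Bg$. As $a\ge2$,
\[
\cL G\;\le\;B\,(1-a)\,g\;\le\;-\frac B2\,a\,g\;.
\]
Choose $B\ge2ne^{2n}$ so large that $G(s_0)\ge1$. Then $L\psi\le0$ in $U$. Also
$\psi\ge1$ on $\partial U$, because $\Phi=1$ for $y=3/4$. On the ray $y=1$, the
function $\psi=g+G$ tends to $0$. Lemma \ref{s3} provides a bounded non-constant
solution. \qed

\end{document}
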